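\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
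\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{A short proof of automorphic equivalence for\\ gapped fermion systems in infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Becker, Teufel and Wesle that the spectral flow transports the gapped ground states of infinite lattice fermion systems with super-polynomially decaying interactions. Its main step, the parallel transport condition, is reduced to the vanishing of a derivative at an interior minimum. The locality estimates for the dynamics all come from one application of Gr\"onwall's inequality.
\end{abstract}

\section{Introduction}

Along a smooth path of gapped local Hamiltonians, the ground states are carried into one another by a flow with a quasi-local generator. This spectral flow, or quasi-adiabatic evolution, goes back to Hastings and Wen \cite{Hastings,HW}. Bachmann, Michalakis, Nachtergaele and Sims \cite{BMNS} took its thermodynamic limit under the assumption of a uniform gap in finite volumes. For finite-range spin systems, Moon and Ogata \cite{MO} showed that a gap in the bulk suffices, provided that the ground state depends differentiably on the parameter. Becker, Teufel and Wesle \cite{BTW} extended this to lattice fermions and to super-polynomially decaying interactions, and deduced a Goldstone theorem.

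The purpose of this paper is to give a simpler proof of their main result \cite[Theorem~3.2]{BTW}, restated below as Theorem~\ref{thm:main}. It says that for a differentiable family of interactions $H_s$ with a differentiable family of locally unique gapped ground states $\omega_s$, one has
\[
  \omega_t=\omega_s\circ\alpha_{s,t}\,,
\]
where $\alpha$ is the cocycle generated by the interactions $-\mI_s(H_s')$ and $\mI_s$ is the quasi-local inverse of the Liouvillian. We treat the same interactions and the same generator, and we make no parity assumption on states or observables. The uniform bound on $\omega_s'$ assumed in \cite{BTW} is not needed. Apart from the existence of the fermionic conditional expectation, only textbook functional analysis is used.

Let us describe the new step. As in \cite{MO,BTW}, one splits an observable into a diagonal and an off-diagonal part, and the difficulty is to show that $\omega_s'$ vanishes on the diagonal part. Because of the gap, this amounts to the implication
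\begin{equation}\label{eq:key}
  \omega_s(D^2)=0\quad\Longrightarrow\quad\omega_s'(D)=0
\end{equation}
for self-adjoint $D$ in the algebra $\mA_\infty$ of super-polynomially localized observables. We observe that $|D|$ lies in $\mA_\infty$ too, since the square root is H\"older continuous in operator norm and the square root of a super-polynomially decaying sequence still decays super-polynomially. Hence $t\mapsto\omega_t(|D|)$ is differentiable. It is nonnegative and vanishes at $t=s$, so
\[
  |\omega_t(D)|\le\omega_t(|D|)=o(|t-s|)\,,
\]
which proves \eqref{eq:key}.

\begin{remark}
If $\omega_s=\tr(P_s\,\cdot\,)$ for a differentiable family of rank-one projections, then \eqref{eq:key} follows from $DP_s=P_sD=0$ and $P_s'=P_s'P_s+P_sP_s'$. In infinite volume the algebra contains no such projections. The proofs in \cite[Section~3]{MO} and \cite[Section~4]{BTW} replace $1-P_s$ by an approximate unit with controlled locality. They then differentiate a factorization identity, which requires the derivative of the diagonal part with respect to $s$. The argument above needs neither the approximate unit nor this derivative. Positivity and closure under square roots are combined in a related way in the classical criterion for a derivation to be dissipative \cite[Proposition~3.2.22]{BR}.
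\end{remark}

\begin{remark}
The remaining work is shortened as well. To define the generator, one must know that the localization norms of a time-evolved observable grow at most polynomially in time. In \cite{BTW} this is derived from the Lieb--Robinson bound with algebraic light cone of \cite{TW}. We use only a bound that grows exponentially in time, proved by the usual norm-preservation argument of \cite{HK,NOS} (see \cite{BP} for fermions). We iterate it over time steps of length at most one, a device due to Kuwahara \cite{Kuwahara} that was applied to power-law interactions by Kuwahara and Saito \cite{KS}. The same bound integrates the differential equation for $\omega_s$, so that no chain rule on $\mA_\infty$ is required. The definitions, the generator, the splitting of observables and Lemma~\ref{lem:gns} are taken from \cite{MO,BTW}.
\end{remark}

Section~\ref{sec:setup} fixes the setting. Section~\ref{sec:results} states the theorem and derives it from the parallel transport condition, which is proved in Section~\ref{sec:transport}. Appendix~\ref{app:LR} constructs the dynamics and proves its locality, and Appendix~\ref{app:generator} checks the regularity of the generator.

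\section{Mathematical Setup}\label{sec:setup}

Let $\mA$ be the CAR algebra over $\ell^2(\Z^d,\C^n)$. For $M\subseteq\Z^d$ let $\mA_M$ be the unital C$^*$-subalgebra generated by the annihilation operators $a_{x,i}$ with $x\in M$, and let $\mA_0$ be the union of the $\mA_M$ with $M$ finite. An element is \emph{even} if it is fixed by the parity automorphism $a_{x,i}\mapsto-a_{x,i}$. Even elements of $\mA_M$ commute with $\mA_{M'}$ whenever $M\cap M'=\emptyset$. The conditional expectation $\E_M$ with respect to the tracial state is a positive projection of norm one from $\mA$ onto $\mA_M$ that preserves evenness \cite[Theorem~4.7]{AM}. Everything below applies verbatim to spin systems if all operators are declared even.

Distances in $\Z^d$ refer to the maximum norm, and $B_k(x)$ is the box of radius $k$ around $x$. Constants denoted by $C$ depend only on $d$ and on the exponent $\nu$.

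\begin{definition}
For $\nu\in\N_0$ and $x\in\Z^d$ put
\[
  \norm{A}_{\nu,x}\coloneqq\norm{A}+\sup_{k\in\N_0}\,(1+k)^\nu\,\norm{A-\E_{B_k(x)}A}\,.
\]
The set of $A\in\mA$ for which all these norms are finite is denoted by $\mA_\infty$.
\end{definition}

For $A\in\mA$ and $X\in\mA_{B_k(x)}$ we have
\begin{equation}\label{eq:local}
  \norm{A-\E_{B_k(x)}A}\le2\,\norm{A-X}\,,\qquad
  \norm{X}_{\nu,x}\le3\,(1+k)^\nu\,\norm{X}\,.
\end{equation}
Thus $A\in\mA_\infty$ if and only if the distance from $A$ to $\mA_{B_k(0)}$ decays faster than every power of $k$. In particular, $\mA_\infty$ is a $*$-algebra. With $\Delta_{0,x}\coloneqq\E_{B_0(x)}$ and $\Delta_{k,x}\coloneqq\E_{B_k(x)}-\E_{B_{k-1}(x)}$ for $k\ge1$, every $A\in\mA_\infty$ satisfies
\begin{equation}\label{eq:shells}
  A=\sum_{k\ge0}\Delta_{k,x}A\,,\qquad
  \norm{\Delta_{k,x}A}\le C\,(1+k)^{-\nu}\,\norm{A}_{\nu,x}\,.
\end{equation}
Limits, series and integrals are taken in the norm of $\mA$ unless stated otherwise. The triangle inequality for $\norm{\cdot}_{\nu,x}$ applies to such series and integrals, because $\norm{\cdot}_{\nu,x}$ is a supremum of norm-continuous seminorms.

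\begin{definition}
An \emph{interaction} $\Phi$ assigns to each finite nonempty $M\subset\Z^d$ an even self-adjoint element $\Phi(M)\in\mA_M$. We write $\Phi\in\mP_\infty$ if
\[
  \norm{\Phi}_\nu\coloneqq\sup_{x\in\Z^d}\sum_{M\ni x}(1+\diam M)^\nu\,\norm{\Phi(M)}<\infty
  \qquad\text{for all }\nu\in\N_0\,.
\]
For an interval $I$, a family $(\Phi_s)_{s\in I}$ belongs to $\mP^{(k)}_{\infty,I}$ if each $s\mapsto\Phi_s(M)$ is of class $C^k$ and $\sup_s\norm{\partial_s^j\Phi_s}_\nu<\infty$ for all $j\le k$ and all $\nu$.
\end{definition}

Fix a center $c(M)\in M$ for each finite nonempty $M$. A particular rule is chosen in \cite{BTW}, but any rule will do. We set $\Phi_x\coloneqq\sum_{c(M)=x}\Phi(M)$ and note that $\norm{\Phi_x}_{\nu,x}\le3\norm{\Phi}_\nu$ by \eqref{eq:local}.

\begin{lemma}\label{lem:liouvillian}
For $\Phi\in\mP_\infty$, $A\in\mA_\infty$, $x\in\Z^d$ and $\nu,\ell\in\N_0$,
\begin{align}
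  \sum_M\norm{[\Phi(M),A]}_{\nu,x}&\le C\,\norm{\Phi}_\nu\,\norm{A}_{\nu+d+2,x}\,,\label{eq:L}\\
  \sum_{M\not\subseteq B_\ell(x)}\norm{[\Phi(M),A]}&\le\frac{C}{1+\ell}\,\norm{\Phi}_1\,\norm{A}_{d+3,x}\,.\label{eq:tail}
\end{align}
\end{lemma}

\begin{proof}
The commutator $[\Phi(M),\Delta_{k,x}A]$ vanishes unless $M$ meets $B_k(x)$. In that case both $M$ and $B_k(x)$ lie in $B_r(x)$ with $r=k+\diam M$. Since $1+r\le(1+k)(1+\diam M)$,
\[
  \sum_k\sum_{M\cap B_k(x)\ne\emptyset}(1+r)^\nu\,\norm{\Phi(M)}\,\norm{\Delta_{k,x}A}
  \le\norm{\Phi}_\nu\sum_k(2k+1)^d\,(1+k)^\nu\,\norm{\Delta_{k,x}A}\,,
\]
which is at most $C\norm{\Phi}_\nu\norm{A}_{\nu+d+2,x}$ by \eqref{eq:shells}. Together with \eqref{eq:local} this gives \eqref{eq:L}. For \eqref{eq:tail} take $\nu=1$ and note that $M\not\subseteq B_\ell(x)$ forces $r>\ell$.
\end{proof}

The \emph{Liouvillian}
\[
  \mL_\Phi A\coloneqq\sum_M[\Phi(M),A]=\sum_x[\Phi_x,A]
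\]
is therefore a derivation of $\mA_\infty$ into itself, with $(\mL_\Phi A)^*=-\mL_\Phi(A^*)$. By \eqref{eq:local} and \eqref{eq:shells}, $\E_{B_k(0)}A\to A$ in every norm $\norm{\cdot}_{\nu,0}$, so that $\mL_\Phi\E_{B_k(0)}A\to\mL_\Phi A$. Hence $\mL_\Phi$ agrees on $\mA_\infty$ with the closure of $\mL_\Phi|_{\mA_0}$, which is the operator used in \cite{BTW}.

\begin{definition}
A state $\omega$ is a \emph{locally unique gapped ground state} of $H\in\mP_\infty$ with gap $g>0$ if
\begin{equation}\label{eq:gap}
  \omega(A^*\mL_HA)\ge g\,\bigl(\omega(A^*A)-|\omega(A)|^2\bigr)
\end{equation}
for all $A\in\mA_0$. By continuity, \eqref{eq:gap} then holds on the domain of the closure of $\mL_H|_{\mA_0}$, and in particular on $\mA_\infty$.
\end{definition}

\begin{definition}
A \emph{cocycle} is a family $(\alpha_{u,v})_{u,v\in I}$ of $*$-automorphisms of $\mA$ with $\alpha_{t,u}\,\alpha_{u,v}=\alpha_{t,v}$. It is \emph{generated} by $(\Phi_v)_{v\in I}$ if
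\begin{equation}\label{eq:cocycle}
  \partial_v\,\alpha_{u,v}A=\alpha_{u,v}(\ii\mL_{\Phi_v}A)\qquad\text{for all }A\in\mA_0\,.
\end{equation}
\end{definition}

The next lemma collects what we need about dynamics. It is proved in Appendix~\ref{app:LR}.

\begin{lemma}\label{lem:dynamics}
Let $(\Phi_u)_{u\in I}\in\mP^{(0)}_{\infty,I}$.
\begin{enumerate}
\item[(a)] This family generates a unique cocycle $\alpha$. The cocycle is strongly continuous, commutes with parity, and satisfies \eqref{eq:cocycle} for all $A\in\mA_\infty$.
\item[(b)] Let $(\omega_u)_{u\in I}$ be states such that, for each $A\in\mA_0$, the function $u\mapsto\omega_u(A)$ is continuous on $I$ and has derivative $\omega_u(\ii\mL_{\Phi_u}A)$ in the interior of $I$. Then $\omega_v=\omega_u\circ\alpha_{u,v}$ for all $u,v\in I$.
\item[(c)] For all $A\in\mA_\infty$, $x\in\Z^d$ and $\nu\in\N_0$,
\[
  \norm{\alpha_{u,v}A}_{\nu,x}\le K\,(1+|u-v|)^{\nu+d+1}\,\norm{A}_{\nu,x}\,,
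\]
where $K$ depends only on $d$, $\nu$ and an upper bound for $\sup_u\norm{\Phi_u}_{\nu+3d+2}$.
\end{enumerate}
\end{lemma}

For a constant family $H$ on $\R$, uniqueness gives $\alpha_{u,v}=\tau_{v-u}$ with a one-parameter group $\tau_t=\e^{\ii t\mL_H}$. This group leaves $\mA_\infty$ invariant, and $\partial_t\tau_tA=\ii\mL_H\tau_tA$ for $A\in\mA_\infty$. If $\omega$ satisfies \eqref{eq:gap}, then replacing $A$ by $A+\lambda$ shows that $\omega(A^*\mL_HA)+\bar\lambda\,\omega(\mL_HA)\ge0$ for all $\lambda\in\C$. Consequently
\begin{equation}\label{eq:stationary}
  \omega\circ\mL_H=0\ \text{ on }\mA_\infty\,,\qquad\omega\circ\tau_t=\omega\,.
\end{equation}

\section{Main Results}\label{sec:results}

From now on $I\subseteq\R$ is an interval, and the interactions $(H_s)_{s\in I}$ and states $(\omega_s)_{s\in I}$ satisfy the following conditions.
\begin{enumerate}
\item[(i)] $(H_s)_{s\in I}\in\mP^{(1)}_{\infty,I}$.
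\item[(ii)] For some $g>0$, every $\omega_s$ is a locally unique gapped ground state of $H_s$ with gap $g$.
\item[(iii)] The function $s\mapsto\omega_s(A)$ is differentiable for every $A\in\mA_\infty$.
\end{enumerate}
These are the hypotheses of \cite{BTW}, except that we omit their additional requirement that $\sup_s|\omega_s'(A)|$ be bounded by a multiple of some $\norm{A}_{\nu,x}$. We write $\tau^s_t\coloneqq\e^{\ii t\mL_{H_s}}$ and record that (i) implies
\begin{equation}\label{eq:lipschitz}
  \norm{H_t-H_s}_\nu\le|t-s|\,\sup_r\norm{H_r'}_\nu\,.
\end{equation}

\begin{definition}
Let $w\colon\R\to\R$ be even, continuous and decaying faster than every power, with $\int w=1$ and $\int w(t)\,\e^{\ii tE}\,\dd t=0$ for $|E|\ge g$. Put $W(t)\coloneqq\sgn(t)\int_{|t|}^\infty w$. The \emph{inverse Liouvillian} of $\Phi\in\mP_\infty$ is defined on boxes by
\[
  \mI_s(\Phi)(B_k(x))\coloneqq\Delta_{k,x}\Bigl(-\ii\int_\R\dd t\,W(t)\int_0^t\dd u\;\tau^s_u\,\mL_\Phi H_{s,x}\Bigr)\,,
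\]
and is zero on all other sets.
\end{definition}

The function $w$ of \cite[Lemma~2.3]{BMNS}, which is the one used in \cite{BTW}, has these properties. So does the inverse Fourier transform of a suitable bump function.

It is convenient to express everything through a single averaging map. Let
\[
  V(t)\coloneqq\int_{|t|}^\infty W(u)\,\dd u\,,\qquad
  J_sA\coloneqq\int_\R V(t)\,\tau^s_tA\,\dd t\,.
\]
The function $V$ is real, even and decays faster than every power. Lemma~\ref{lem:dynamics}(c) therefore gives
\begin{equation}\label{eq:J}
  \norm{J_sA}_{\nu,x}\le K_\nu\,\norm{A}_{\nu,x}
\end{equation}
with $K_\nu$ independent of $s$ and $x$. Exchanging the two integrals in the definition shows that $\Psi_s\coloneqq-\mI_s(H_s')$ is given by
\begin{equation}\label{eq:G}
  \Psi_s(B_k(x))=\Delta_{k,x}G_{s,x}\,,\qquad
  G_{s,x}\coloneqq\ii\,J_s\,\mL_{H_s'}H_{s,x}\,.
\end{equation}
Finally, the \emph{off-diagonal part} of $A\in\mA_\infty$ is $\mL_{H_s}^2J_sA$, and its \emph{diagonal part} is
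\[
  A^{\mathrm{D}s}\coloneqq A-\mL_{H_s}^2J_sA\in\mA_\infty\,.
\]

\begin{theorem}\label{thm:main}
Assume (i)--(iii). Then $(-\mI_s(H_s'))_{s\in I}$ belongs to $\mP^{(0)}_{\infty,I}$, and the cocycle $\alpha$ that it generates satisfies
\[
  \omega_t=\omega_s\circ\alpha_{s,t}\qquad\text{for all }s,t\in I\,.
\]
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{lem:generator}. For the second, Lemma~\ref{lem:dynamics}(b) reduces our task to showing that
\begin{equation}\label{eq:ode}
  \omega_s'(A)=\omega_s(\ii\mL_{\Psi_s}A)
\end{equation}
for $A\in\mA_0$ and $s$ in the interior of $I$. Abbreviate $\mL\coloneqq\mL_{H_s}$, $\mL'\coloneqq\mL_{H_s'}$ and $Y\coloneqq J_sA$. We show that both sides of \eqref{eq:ode} equal $-\omega_s(\mL'\mL Y)$.

For the left side, Proposition~\ref{prop:transport} gives $\omega_s'(A)=\omega_s'(\mL^2Y)$. Since $\omega_t\circ\mL_{H_t}=0$ for every $t$,
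\[
  \frac{\omega_t(\mL^2Y)-\omega_s(\mL^2Y)}{t-s}
  =-\sum_M\omega_t\Bigl(\Bigl[\frac{H_t(M)-H_s(M)}{t-s},\,\mL Y\Bigr]\Bigr)\,.
\]
By \eqref{eq:tail} and \eqref{eq:lipschitz} the series converges uniformly in $t$. Letting $t\to s$ term by term yields $\omega_s'(A)=-\omega_s(\mL'\mL Y)$.

For the right side, summing \eqref{eq:G} over $k$ gives $\mL_{\Psi_s}A=\sum_x[G_{s,x},A]$. As $\omega_s$ is invariant under $\tau^s$ and $V$ is even, we have $\omega_s([J_sX,A])=\omega_s([X,J_sA])$ for all $X\in\mA$. This and the Leibniz rule for $\mL'$ give
\begin{align*}
  \omega_s(\ii\mL_{\Psi_s}A)
  &=-\sum_x\omega_s\bigl([\mL'H_{s,x},Y]\bigr)
   =-\sum_x\omega_s\bigl(\mL'[H_{s,x},Y]-[H_{s,x},\mL'Y]\bigr)\\
  &=-\omega_s(\mL'\mL Y)+\omega_s(\mL\mL'Y)\,.
\end{align*}
Here \eqref{eq:L} allows us to move the sum past $\mL'$: the series $\sum_x[H_{s,x},Y]$ converges in $\norm{\cdot}_{d+2,0}$, and $\mL'$ is bounded from this norm to the norm of $\mA$. The last term vanishes by \eqref{eq:stationary}, and \eqref{eq:ode} follows.
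\end{proof}

\section{The Parallel Transport Condition}\label{sec:transport}

We now prove that the diagonal part does not contribute to $\omega_s'$. The argument rests on two lemmas, which are proved after it.

\begin{proposition}\label{prop:transport}
If $s$ is an interior point of $I$, then $\omega_s'(A^{\mathrm{D}s})=0$ for all $A\in\mA_\infty$.
\end{proposition}

\begin{proof}
By linearity we may assume $A=A^*$. Then $D\coloneqq A^{\mathrm{D}s}-\omega_s(A)$ is a self-adjoint element of $\mA_\infty$, and $\omega_s(D^2)=0$ by Lemma~\ref{lem:gns}. By Lemma~\ref{lem:abs} and (iii), the nonnegative function $f(t)\coloneqq\omega_t(|D|)$ is differentiable. It vanishes at $s$, because $f(s)^2\le\omega_s(D^2)$. Hence $f'(s)=0$. From $-|D|\le D\le|D|$ we obtain
\[
  |\omega_t(D)|\le f(t)=o(|t-s|)\,.
\]
Thus $\omega_s'(D)=0$, and the claim follows since $\omega_s'(1)=0$.
\end{proof}

The first lemma is the standard consequence of the gap, compare \cite[Lemma~3.1]{MO}.

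\begin{lemma}\label{lem:gns}
Let $A\in\mA_\infty$ and $D=A^{\mathrm{D}s}-\omega_s(A)$. Then $\omega_s(D^*D)=0$.
\end{lemma}

\begin{proof}
Let $\pi$ be the GNS representation of $\omega_s$, with cyclic vector $\Omega$. By \eqref{eq:stationary} there is a self-adjoint operator $h$ with $h\Omega=0$ and $\e^{\ii th}\pi(X)\Omega=\pi(\tau^s_tX)\Omega$. For $X\in\mA_\infty$, differentiation gives $h\,\pi(X)\Omega=\pi(\mL_{H_s}X)\Omega$. So $\pi(\mA_\infty)\Omega$ is a dense subspace of the domain of $h$ that is invariant under $\e^{\ii th}$, and any such subspace is a core \cite[Theorem~VIII.11]{RS}. Therefore \eqref{eq:gap} implies $h\ge g$ on $\Omega^\perp$.

On $(0,\infty)$ we have $V''=w$ and $V'(0+)=-\frac12$. Two integrations by parts show that $\widehat V(E)\coloneqq\int V(t)\,\e^{\ii tE}\,\dd t$ satisfies
\[
  E^2\,\widehat V(E)=1-\int_\R w(t)\,\e^{\ii tE}\,\dd t\,,
\]
which equals $0$ at $E=0$ and $1$ for $E\ge g$. Thus $h^2\widehat V(h)$ is the projection onto $\Omega^\perp$, and
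\[
  \pi(\mL_{H_s}^2J_sA)\Omega=h^2\,\widehat V(h)\,\pi(A)\Omega=\pi(A)\Omega-\omega_s(A)\Omega\,.
\]
This says that $\pi(D)\Omega=0$.
\end{proof}

The second lemma uses a well-known estimate for square roots (see \cite[Section~X.1]{Bhatia}), whose proof we include.

\begin{lemma}\label{lem:abs}
If $D\in\mA_\infty$ is self-adjoint, then $|D|\in\mA_\infty$.
\end{lemma}

\begin{proof}
Let $D_k\coloneqq\E_{B_k(0)}D$ and $\varepsilon\coloneqq\norm{D^2-D_k^2}^{1/2}$. Then $D^2\le D_k^2+\varepsilon^2\le(|D_k|+\varepsilon)^2$. The square root is operator monotone, so $|D|\le|D_k|+\varepsilon$. The same holds with $D$ and $D_k$ exchanged, whence
\[
  \norm[\big]{\,|D|-|D_k|\,}\le\varepsilon\le\bigl(2\,\norm{D}\,\norm{D-D_k}\bigr)^{1/2}\,.
\]
The right side decays faster than every power of $k$, and $|D_k|\in\mA_{B_k(0)}$.
\end{proof}

\appendix

\section{A Lieb--Robinson Estimate and Proof of Lemma~\ref{lem:dynamics}}\label{app:LR}

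Let $(\Phi_u)_{u\in I}\in\mP^{(0)}_{\infty,I}$. For a box $\Lambda$ put $\Phi^\Lambda_u\coloneqq\sum_{M\subseteq\Lambda}\Phi_u(M)$. Let $\alpha^\Lambda_{u,v}$ be conjugation by the even unitary $U_{u,v}\in\mA_\Lambda$ that solves $\partial_vU_{u,v}=\ii\,U_{u,v}\Phi^\Lambda_v$ with $U_{u,u}=1$. This is a cocycle on $\mA$ that preserves $\mA_\Lambda$ and satisfies
\[
  \partial_v\,\alpha^\Lambda_{u,v}A=\ii\,\alpha^\Lambda_{u,v}[\Phi^\Lambda_v,A]\,,\qquad
  \partial_u\,\alpha^\Lambda_{u,v}A=-\ii\,[\Phi^\Lambda_u,\alpha^\Lambda_{u,v}A]\,.
\]
The following estimate compares $\alpha^\Lambda$ with any bounded solution of the infinite-volume equation. It applies to automorphisms and to states alike.

\begin{lemma}\label{lem:LR}
Let $(\beta_r)_{r\in I}$ be linear contractions from $\mA$ into a Banach space. Suppose that, for each $X\in\mA_0$, the map $r\mapsto\beta_rX$ is continuous on $I$ and has derivative $\beta_r(\ii\mL_{\Phi_r}X)$ in the interior of $I$. Let $m\in\N_0$ and $\kappa\coloneqq\sup_r\norm{\Phi_r}_{m+2d+2}$. Then, for $A\in\mA_{B_k(x)}$, $\Lambda=B_\ell(x)$ with $\ell\ge k$, and $u,v\in I$,
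\[
  \norm{\beta_vA-\beta_u\,\alpha^\Lambda_{u,v}A}
  \le2^d\,\e^{2\kappa|u-v|}\,\frac{(1+k)^d}{(1+\ell-k)^m}\,\norm{A}\,.
\]
\end{lemma}

\begin{proof}
For $S\subseteq\Z^d$ define the weight
\[
  \rho(S)\coloneqq\sum_{y\in S}\bigl(1+\dist(y,B_k(x))\bigr)^{-m-d-2}\,.
\]
If $y\in Z$, the triangle inequality and $|Z|\le(1+\diam Z)^d$ give $\rho(Z)\le(1+\diam Z)^{m+2d+2}\rho(\{y\})$. Hence $\sum_{Z\ni y}\norm{\Phi_r(Z)}\,\rho(Z)\le\kappa\,\rho(\{y\})$.

Put $A_r\coloneqq\alpha^\Lambda_{r,v}A$, and let $q(r)$ be the smallest number such that
\[
  \norm{[X,A_r]}\le q(r)\,\rho(M)\,\norm{X}\qquad\text{for all finite $M$ and all even }X\in\mA_M\,.
\]
Only sets $M$ that meet $\Lambda$ matter here, so $q(r)$ is a finite seminorm of $A_r$ on the finite-dimensional space $\mA_\Lambda$. In particular, $q$ is continuous. Also $q(v)\le2\norm{A}$, because $\rho(M)\ge1$ when $M$ meets $B_k(x)$. For every $S\subseteq\Z^d$, summation over $y\in S$ yields
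\begin{equation}\label{eq:weight}
  \sum_{Z\cap S\ne\emptyset}\norm{[\Phi_r(Z),A_r]}\le\kappa\,q(r)\,\rho(S)\,.
\end{equation}

Fix an even $X\in\mA_M$, and let $T_r$ be the sum of those terms of $\Phi^\Lambda_r$ that meet $M$. Since $X$ commutes with $\Phi^\Lambda_r-T_r$,
\[
  \partial_r[X,A_r]=-\ii\,\bigl[\Phi^\Lambda_r-T_r,[X,A_r]\bigr]-\ii\,\bigl[X,[T_r,A_r]\bigr]\,.
\]
Conjugation by the unitary propagator of $\Phi^\Lambda_r-T_r$ removes the first term and preserves norms. By \eqref{eq:weight}, the second term has norm at most $2\kappa\,q(r)\,\rho(M)\,\norm{X}$. Integrating and taking the supremum over $M$ and $X$, we get $q(r)\le q(v)+2\kappa\,|\int_v^rq|$. Gr\"onwall's inequality gives
\[
  q(r)\le2\,\e^{2\kappa|r-v|}\,\norm{A}\,.
\]

As $A_r$ stays in the finite-dimensional space $\mA_\Lambda$, the product rule applies and gives
\[
  \partial_r(\beta_rA_r)=\ii\,\beta_r\sum_{Z\not\subseteq\Lambda}[\Phi_r(Z),A_r]\,.
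\]
By \eqref{eq:weight} this has norm at most $\kappa\,q(r)\,\rho(\Lambda^c)$. The mean value inequality now shows that $\norm{\beta_vA-\beta_uA_u}\le\e^{2\kappa|u-v|}\rho(\Lambda^c)\norm{A}$. Finally, at most $2^d(1+k)^d(1+j)^d$ sites have distance $j$ from $B_k(x)$, so
\[
  \rho(\Lambda^c)\le2^d(1+k)^d\sum_{j>\ell-k}(1+j)^{-m-2}\le2^d\,\frac{(1+k)^d}{(1+\ell-k)^m}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dynamics}]
\emph{Existence.} Let $\Lambda\subseteq\Lambda'$ be boxes centered at $0$. The maps $\beta_r=\alpha^{\Lambda'}_{u,r}$ satisfy the hypothesis of Lemma~\ref{lem:LR} once the terms of $\Phi$ not contained in $\Lambda'$ are discarded. This neither changes $\alpha^\Lambda$ nor increases $\kappa$. Hence $\alpha^\Lambda_{u,v}A$ is Cauchy as $\Lambda\uparrow\Z^d$, uniformly for bounded $|u-v|$. This holds first for local $A$ and then, by density, for all $A\in\mA$. The limits $\alpha_{u,v}$ are $*$-homomorphisms that commute with parity and are strongly continuous in $(u,v)$. They inherit the cocycle law and $\alpha_{u,u}=\mathrm{id}$, so they are automorphisms.

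For $A\in\mA_\infty$, \eqref{eq:tail} shows that $[\Phi^\Lambda_r,A]\to\mL_{\Phi_r}A$ uniformly in $r$. The limit is thus continuous in $r$, and the identity
\[
  \alpha^\Lambda_{u,v}A=A+\ii\int_u^v\alpha^\Lambda_{u,r}[\Phi^\Lambda_r,A]\,\dd r
\]
passes to the limit. This proves \eqref{eq:cocycle} on $\mA_\infty$.

\emph{Uniqueness and (b).} Letting $\ell\to\infty$ in Lemma~\ref{lem:LR} shows that $\beta_v=\beta_u\circ\alpha_{u,v}$ for every family $\beta$ as in that lemma. The choice $\beta_r=\omega_r$ gives (b). The choice $\beta_r=\tilde\alpha_{u,r}$, for a second cocycle $\tilde\alpha$ with the same generator, gives $\tilde\alpha=\alpha$.

\emph{Proof of (c).} Let $N\coloneqq\lfloor|u-v|\rfloor+1$ and $u_j\coloneqq v+j(u-v)/N$. Given a radius $L\in\N_0$, let $R\coloneqq\lfloor L/(N+1)\rfloor$ and $\Lambda_j\coloneqq B_{(j+1)R}(x)$. Define
\[
  X_0\coloneqq\E_{\Lambda_0}A\,,\qquad
  X_j\coloneqq\alpha^{\Lambda_j}_{u_j,u_{j-1}}X_{j-1}\quad(1\le j\le N)\,,
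\]
so that $X_j\in\mA_{\Lambda_j}$ and $\norm{X_j}\le\norm{A}$. Lemma~\ref{lem:LR}, with $\beta_r=\alpha_{u_j,r}$ and $m=\nu+d$, gives
\[
  \norm{\alpha_{u_j,u_{j-1}}X_{j-1}-X_j}
  \le2^d\e^{2\kappa}\,\frac{(1+NR)^d}{(1+R)^{\nu+d}}\,\norm{A}
  \le\frac{2^d\e^{2\kappa}N^d}{(1+R)^\nu}\,\norm{A}\,.
\]
Automorphisms are isometric, so these $N$ errors and the initial error $\norm{A-X_0}$ simply add up:
\[
  \norm{\alpha_{u,v}A-X_N}\le\frac{1+2^d\e^{2\kappa}N^{d+1}}{(1+R)^\nu}\,\norm{A}_{\nu,x}\,.
\]
Since $X_N\in\mA_{B_L(x)}$ and $1+L\le(N+1)(1+R)$, the claim follows from \eqref{eq:local}.
\end{proof}

\section{The Generator of the Spectral Flow}\label{app:generator}

\begin{lemma}\label{lem:generator}
The family $(\Psi_s)_{s\in I}$ given by \eqref{eq:G} belongs to $\mP^{(0)}_{\infty,I}$.
\end{lemma}

\begin{proof}
The operator $Q_{s,x}\coloneqq\ii\mL_{H_s'}H_{s,x}$ is even and self-adjoint. Both properties are preserved by $J_s$ and $\Delta_{k,x}$, so $\Psi_s$ is an interaction. By (i), \eqref{eq:L} and \eqref{eq:J}, the numbers $\gamma_\nu\coloneqq\sup_{s,x}\norm{G_{s,x}}_{\nu,x}$ are finite. Each site lies in $(2k+1)^d$ boxes of radius $k$, and these have diameter $2k$. Hence \eqref{eq:shells} gives
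\[
  \sup_s\norm{\Psi_s}_\nu\le C\,\gamma_{\nu+d+2}\sum_{k\ge0}\frac{(2k+1)^{\nu+d}}{(1+k)^{\nu+d+2}}<\infty\,.
\]

It remains to see that $G_{s,x}=\int V(t)\,\tau^s_tQ_{s,x}\,\dd t$ is norm-continuous in $s$. The series $Q_{s,x}=\ii\sum_M[H_s'(M),H_{s,x}]$ converges uniformly in $s$ by \eqref{eq:tail}, and its terms are continuous by (i) and \eqref{eq:lipschitz}. So $s\mapsto Q_{s,x}$ is continuous, and it is bounded by \eqref{eq:L}. For fixed $t$ and local $A$, Lemma~\ref{lem:LR} shows that $\e^{\ii tH^\Lambda_s}A\,\e^{-\ii tH^\Lambda_s}\to\tau^s_tA$ uniformly in $s$ as $\Lambda\uparrow\Z^d$. Thus $s\mapsto\tau^s_tA$ is continuous for local $A$, and by density for all $A\in\mA$. Dominated convergence completes the proof.
\end{proof}

\end{document}
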